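# A Short Analysis of the Greedy Test Score Algorithm for Budgeted Stochastic Utility Maximization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Vojnovic, and Yun proved that greedy selection by estimated replication test scores gives a constant-factor approximation for budgeted stochastic utility maximization, provided that the valuation function has the extended diminishing returns property. With estimation error $\epsilon$, their ratio is about $(1-\epsilon)/(17.8-\epsilon)$. We give a self-contained proof that consists of two averaging arguments, one over the top-ranked items and one over the replicas of a single item. It needs no tail bound, no parameter optimization, and no case analysis of item costs. It yields the better ratio $(1-\epsilon)/(13-\epsilon)$ for the same algorithm, and it does not require the valuation function to be continuous.

## 1. Introduction

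Teams, assortments, and recommendation lists are often formed by scoring each candidate separately and taking the best ones that the budget allows. Individual performance is random, and the value of a group is usually not additive, so it is not clear that such a rule finds a good group.

Lee, Vojnovic, and Yun (2023) showed that it does for a broad class of valuation functions. They score an item by the expected value of a group made of as many independent copies of that item as the budget can buy. Their main theorem states that a greedy algorithm based on estimates of these scores obtains a constant fraction of the optimal utility, whatever the item costs.

Their proof rests on three estimates, all expressed through the *relative cost* $d(S)=\sum_{i\in S}1/\lfloor B/c_i\rfloor$ of a set $S$, where $c_i$ is the cost of item $i$ and $B$ is the budget.

1. The utility of $S$ is at least $1-e^{-d(S)}$ times its smallest score. This comes from a product-weighted sum of inequalities and a rearrangement argument.
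2. The utility of $S$ is at most $(1+\sqrt{d(S)})^2$ times its largest score. This uses continuity to find a vector of prescribed value, then conditioning, Markov's inequality, and optimization of a threshold.
3. Every feasible set has $d(S)\le 1.7$. This is a case analysis on the most expensive items.

The purpose of this paper is to prove the theorem without these three estimates.

### 1.1. Summary of contributions

- We bound the smallest score among the top-ranked items by a single pigeonhole step (Lemma 1). This takes the place of the first estimate.
- We show that the utility of a feasible set is at most four times its largest score (Lemma 2). The idea is to fix, for each item, one realization of its replicas that is no worse than average. This takes the place of the second and third estimates, and it removes the continuity assumption.
- The two lemmas give the main theorem of Lee et al. with a better constant (Theorem 1). With a few more lines they also give the refined guarantee for small or regular costs (Theorem 2), which is not needed for the main result.

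### 1.2. Related work

Test score algorithms originate with Kleinberg and Raghu (2018), who studied teams valued by the sum of their few best performances. Sekar, Vojnovic, and Yun (2021) introduced replication test scores and the extended diminishing returns property, and obtained the ratio $(1-1/e)/(5-1/e)$ under a cardinality constraint. Lee et al. (2023) allowed general costs and noisy scores. We know of no other proof of their theorem, and our comparisons refer to its arXiv version. Vojnović and Wang (2022) studied the related problem of representing each item by a discretized distribution instead of a single score.

Several ingredients below come from the two closest papers, Sekar et al. and Lee et al. These are the plan of comparing utilities with smallest and largest scores, the use of extended diminishing returns to produce a deterministic reference vector, and the bound on the contribution of the last replica. For equal costs, the constant $4$ in Lemma 2 is that of Sekar et al. Inequality (8) appears in the proof of Lee et al. It adapts the greedy analysis of Nemhauser, Wolsey, and Fisher (1978), whose recursion we use for Theorem 2. The quantity averaged in Lemma 2, a value plus a multiple of a marginal value, has the same form as the extension $f^*$ of Calinescu, Chekuri, Pál, and Vondrák (2007).

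What we add is the choice of the reference vector by averaging, with a weight that absorbs the rounding in $\lfloor B/c_i\rfloor$, and the observation that one instance of (8) then suffices.

## 2. Problem formulation

This section recalls the model of Lee et al. and records the consequences of its assumptions that we use.

### 2.1. Budgeted stochastic utility maximization problem

The items $i\in\Omega=\{1,\ldots,n\}$ have independent nonnegative random values $X_i$ and positive costs $c_i$. For a nonnegative measurable valuation function $f$, the utility of a set is
$$u(S)=\mathbb{E}\big[f\big((X_i)_{i\in S}\big)\big],$$
which is assumed finite. We seek to maximize $u(S)$ over the *feasible* sets, those with $c(S):=\sum_{i\in S}c_i\le B$. Let $\mathrm{OPT}$ be a maximizer. We assume that $c_i\le B<c(\Omega)$ for all $i$, since unaffordable items can be discarded and $\Omega$ is optimal whenever it is feasible. We write $[j]=\{1,\ldots,j\}$, with $[0]=\emptyset$.

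As in Section 3.1 of Lee et al., $f$ accepts nonnegative vectors of any finite length. An absent item has value zero, so padding a vector with zeros does not change $f$. We write $(x,x')$ for concatenation.

### 2.2. Function classes

We assume the following conditions.

- **(C1)** $f$ is unchanged by permuting its arguments.
- **(C2)** $f$ is nondecreasing in each argument and submodular: $f(x\vee x')+f(x\wedge x')\le f(x)+f(x')$, where $\vee$ and $\wedge$ are the coordinate-wise maximum and minimum.
- **(C3)** $f$ has the *extended diminishing returns property*. That is, for each value $v$ attained by $f$ and each coordinate $j$, some $y$ with $y_j=0$ and $f(y)=v$ satisfies $f(y+ze_j)-f(y)\le f(x+ze_j)-f(x)$ for all $z\ge0$ and all $x$ with $x_j=0$ and $f(x)\le v$.

Lee et al. also assume **(C4)**, that $f$ is continuous. We do not need this.

For a vector $x$ and a scalar $z\ge 0$, let $\Delta(z\mid x)=f(x,z)-f(x)\ge0$. Submodularity for the pair $(x,0),(0,x')$ gives $f(x,x')\le f(x)+f(x')$, so $u$ is subadditive as well as monotone. Submodularity for the pair $(x,x',0),(x,0,z)$ gives
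$$\Delta(z\mid x,x')\le\Delta(z\mid x).\tag{1}$$
Appending $z_1,\ldots,z_m$ to $x$ one at a time therefore gives
$$f(z_1,\ldots,z_m)\le f(x,z_1,\ldots,z_m)\le f(x)+\sum_{j=1}^m\Delta(z_j\mid x).\tag{2}$$

We use (C3) only in the following form. For any finite nonempty family of vectors $x^i$, there is a vector $y$ with
$$f(y)=\max_i f(x^i)\qquad\text{and}\qquad\Delta(z\mid y)\le\Delta(z\mid x^i)\quad\text{for all } i \text{ and all } z\ge0.\tag{3}$$
To see this, pad the $x^i$ to a common length with last coordinate zero, and apply (C3) to that coordinate and the attained value $v=\max_i f(x^i)$.

## 3. The test score algorithm and approximation guarantees

We recall the scores and the algorithm of Lee et al. in Sections 3.1 and 3.2, and state the guarantees in Sections 3.3 and 3.4.

### 3.1. Replication test scores

Let $k_i=\lfloor B/c_i\rfloor\ge 1$, so that
$$k_i\le B/c_i<k_i+1.\tag{4}$$
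The *replication test score* of item $i$ is
$$r_i=\mathbb{E}\big[f\big(X_i^{(1)},\ldots,X_i^{(k_i)}\big)\big],$$
where the $X_i^{(j)}$ are copies of $X_i$, independent of each other and of all item values. It is finite by subadditivity.

### 3.2. The greedy test score algorithm

The algorithm is given estimates $\hat r_i$ of the scores. Label the items so that $\hat r_1\ge\cdots\ge\hat r_n$, and define $k$ by $c([k])\le B<c([k+1])$. The accuracy assumption of Lee et al. is that, for some $\epsilon\in[0,1]$,
$$r_1,\ldots,r_{k+1}\ge(1-\epsilon)R,\qquad\text{where } R:=\max_{i>k}r_i.\tag{5}$$
Exact scores satisfy (5) with $\epsilon=0$.

> **Algorithm 1** (Lee, Vojnovic, and Yun).
> 1. Set $S^*=[k]$. Scan $k+2,\ldots,n$, adding each item that still fits.
> 2. Set $S^{**}=\{k+1\}$. Scan $1,\ldots,k,k+2,\ldots,n$, adding each item that still fits.
> 3. Output whichever of $S^*$ and $S^{**}$ has the larger utility.

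By monotonicity, the output $A$ satisfies
$$u(A)\ge\max\{u([k]),\,u(\{k+1\})\}.\tag{6}$$
We use nothing else about the algorithm. Our guarantees thus also hold for a streaming implementation that returns the better of $[k]$ and $\{k+1\}$.

### 3.3. Approximation guarantee for arbitrary item costs

**Theorem 1.** *Under (C1)–(C3) and (5), the output $A$ of Algorithm 1 satisfies*
$$u(A)\ge\frac{1-\epsilon}{(1-\epsilon)+12}\,u(\mathrm{OPT}).$$

Theorem 1 of Lee et al. assumes (C4) in addition, and gives the ratio
$$\frac{(1-\epsilon)p}{(1-\epsilon)p+2q}=\frac{1-\epsilon}{(1-\epsilon)+2q/p},\qquad p=1-1/e,\quad q=5.307.$$
Since $2q/p\approx16.79>12$, our theorem implies theirs for every $\epsilon$.

The proof compares both $A$ and $\mathrm{OPT}$ with $R$. The first $k+1$ items overflow the budget, which forces $(1-\epsilon)R\le3u(A)$. The part of $\mathrm{OPT}$ outside $[k]$ fits within the budget, which limits its utility to $4R$. Each step uses one of the two inequalities in (4). Appendix A contains the full proof.

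### 3.4. A tighter guarantee for bounded variation of item costs

Following Lee et al., we call the costs *$\beta$-small* if $c_i\le\beta B$ for all $i$, and *$\beta$-regular* if $k_i\ge(1-\beta)k_j$ for all $i,j$.

**Theorem 2.** *Assume (C1)–(C3) and (5), and let the costs be $\beta$-small or $\beta$-regular with $\beta\in[0,1)$. Then the output $A$ of Algorithm 1 satisfies*
$$u(A)\ge\frac{(1-\epsilon)p}{(1-\epsilon)p+4/(1-\beta)}\,u(\mathrm{OPT}),\qquad p=1-1/e.$$

Theorem 2 of Lee et al. has $(4-\beta)/(1-2\beta)$ in place of $4/(1-\beta)$. The two expressions agree at $\beta=0$, and ours is smaller for $0<\beta<1/2$. The proof is in Appendix B.

## 4. Conclusion and future work

Two averaging arguments suffice to prove the constant-factor guarantee for greedy selection by replication test scores. They also improve the ratio and dispense with continuity. We have not optimized the constants, and we leave open the exact worst-case ratio of Algorithm 1. We have not revisited the curvature and sample size results of Lee et al., on which their main theorem does not depend once it is proved as below.

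## Appendix A. Approximation guarantee for arbitrary item costs

We state two lemmas and deduce Theorem 1 in Section A.1. The lemmas are proved in Section A.2.

### A.1. Comparing utilities with test scores

**Lemma 1.** *Under (C1)–(C2), some item $i\in[k+1]$ has $r_i\le u([k])+u([k+1])$.*

**Lemma 2.** *Under (C1)–(C3), every nonempty feasible set $S$ has $u(S)\le4\max_{i\in S}r_i$.*

#### A.1.1. Proof of Theorem 1

We have
$$u(\mathrm{OPT})\le u([k])+4R\le u(A)+4R.\tag{7}$$
The first inequality holds by monotonicity if $\mathrm{OPT}\subseteq[k]$. Otherwise it follows from subadditivity and Lemma 2 applied to $\mathrm{OPT}\setminus[k]$. Next, (5), Lemma 1, subadditivity, and (6) give
$$(1-\epsilon)R\le u([k])+u([k+1])\le2u([k])+u(\{k+1\})\le3u(A).$$
Hence $(1-\epsilon)\,u(\mathrm{OPT})\le\big((1-\epsilon)+12\big)\,u(A)$. ∎

### A.2. Proofs of lemmas

#### A.2.1. Proof of Lemma 1

Let $a_i=u([i])-u([i-1])$. Apply (2) to $x=(X_1,\ldots,X_{i-1})$ and the $k_i$ replicas of item $i$. Taking expectations gives
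$$r_i\le u([i-1])+k_ia_i.\tag{8}$$
Over $i\in[k+1]$, the increments $a_i$ sum to at most $u([k+1])$, while the fractions $c_i/B$ sum to more than $1$. So some $i\in[k+1]$ has $a_i\le(c_i/B)\,u([k+1])$. For this item, (4) and (8) give $r_i\le u([k])+u([k+1])$. ∎

#### A.2.2. Proof of Lemma 2

Let $r=\max_{i\in S}r_i$. For a deterministic vector $x$, let $g_i(x)=\mathbb{E}[\Delta(X_i\mid x)]$.

Fix $i\in S$. Let $Y=(X_i^{(1)},\ldots,X_i^{(k_i-1)})$, which is empty if $k_i=1$. By independence, the expected contribution of the last replica is
$$\delta:=\mathbb{E}[g_i(Y)]=r_i-\mathbb{E}[f(Y)].$$
When the replicas are added in order, each contributes at least $\delta$ in expectation by (1), so $k_i\delta\le r_i$. Therefore
$$\mathbb{E}\big[f(Y)+(k_i+1)\,g_i(Y)\big]=r_i+k_i\delta\le2r.$$
Some realization $x^i$ of $Y$ thus has $f(x^i)+(k_i+1)\,g_i(x^i)\le2r$. Both terms are nonnegative, so (4) gives
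$$f(x^i)\le2r\qquad\text{and}\qquad g_i(x^i)\le2r\,\frac{c_i}{B}.$$

Now let $y$ be the vector that (3) provides for the family $(x^i)_{i\in S}$. Taking expectations in (2) and then using (3), we obtain
$$u(S)\le f(y)+\sum_{i\in S}g_i(y)\le\max_{i\in S}f(x^i)+\sum_{i\in S}g_i(x^i)\le2r+2r\,\frac{c(S)}{B}\le4r.\qquad∎$$

## Appendix B. Bounded variation of item costs

### B.1. Proof of Theorem 2

We first show that $d:=\sum_{i\in[k]}1/k_i\ge1-\beta$. If the costs are $\beta$-small, then
$$d\ge c([k])/B>1-c_{k+1}/B\ge1-\beta.$$
If they are $\beta$-regular, let $k_{\min}$ and $k_{\max}$ be the smallest and largest of the $k_i$. Since $B<c([k+1])\le(k+1)B/k_{\min}$, we have $k\ge k_{\min}$. Hence $d\ge k_{\min}/k_{\max}\ge1-\beta$.

Let $\rho=(1-\epsilon)R$. For each $i\in[k]$, inequalities (5) and (8) give
$$\rho-u([i])\le\Big(1-\frac1{k_i}\Big)\big(\rho-u([i-1])\big).$$
Iterating yields $\rho-u([k])\le\rho\prod_{i\in[k]}(1-1/k_i)\le\rho e^{-d}$. By concavity of $t\mapsto1-e^{-t}$,
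$$u(A)\ge u([k])\ge\big(1-e^{-(1-\beta)}\big)\rho\ge(1-\beta)\,p\,(1-\epsilon)R.$$
Combining this with (7) gives $(1-\epsilon)p\,u(\mathrm{OPT})\le\big((1-\epsilon)p+4/(1-\beta)\big)\,u(A)$. ∎
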